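# A supercooled electroweak phase transition in a Twin Higgs model with soft $\mathbb Z_2$ breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order Higgs transitions found so far in Twin Higgs (TH) models need hard $\mathbb Z_2$ breaking or new light superpartners. They do not switch off the Standard Model (SM) sphalerons, and their gravitational wave (GW) signal is out of reach. We show that one real singlet with $SU(4)$-invariant couplings removes these limitations. The Universe supercools in a singlet vacuum and tunnels directly to the electroweak vacuum, so the SM and twin Higgs fields turn on in the same bubble wall. We derive two-sided analytic bounds on the one-loop bounce action. For a benchmark with $3v\le f\le4v$, the transition occurs at $0.077<T/f<0.105$, with $\alpha>1.4$ and $\beta/H<770$. The SM Higgs expectation value exceeds the temperature after reheating. The GW peak is about four orders of magnitude above that of the best earlier benchmark, and the LISA signal-to-noise ratio exceeds 10 even with a finite sound-wave lifetime. The price is a per-mille tuning of one mass parameter.

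## 1 Introduction

In TH models [1] the Higgs boson is a pseudo-Nambu-Goldstone boson of an approximate $SU(4)$ symmetry, broken at a scale $f$. A $\mathbb Z_2$ symmetry between the SM and a twin sector protects its mass without light coloured partners. A first-order phase transition (FOPT) in this extended Higgs sector could allow baryogenesis and leave a GW background.

Fujikura et al. [2] found no FOPT in the minimal model. With light twin stops they found one, but with an undetectable signal. Badziak and Nałęcz [3] showed that a hard $\mathbb Z_2$-breaking quartic or large twin lepton Yukawa couplings give strong FOPTs. In those transitions the SM Higgs expectation value (VEV) decreases, so SM sphalerons are not switched off. Their strongest benchmark uses light sleptons and has $\alpha=0.062$ and $\beta/H=3200$. Its signal is about two orders of magnitude below planned sensitivities. More recently a FOPT was combined with electroweak symmetry non-restoration [4], building on [5]. There the SM symmetry is already broken before the transition. Twin confinement is a separate possible GW source [6], which we do not consider.

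In this article we construct a TH model whose transition has three properties:

1. It needs no $\mathbb Z_2$ breaking beyond the usual soft mass.
2. It takes the SM Higgs VEV from zero to a value above the temperature.
3. Its GW signal is within reach of LISA.

To our knowledge, properties 2 and 3 have not been obtained before for a TH Higgs transition.

The obstacle is the vacuum energy. A supercooled transition from the origin of field space releases $\lambda f^4/4$, where $\lambda\sim1$ is the $SU(4)$-invariant quartic. This reheats the plasma to at least about 180 GeV and restores the SM symmetry. We avoid it by placing the false and true vacua on the same sphere of an approximate $SO(9)$ symmetry. The energy released is then set by small couplings, while $\lambda$ stays large.

Two-step transitions through a singlet vacuum are well known [7], also for pseudo-Goldstone singlets in composite Higgs models [8]. Simultaneous breaking of a global symmetry and the electroweak symmetry was studied with a dilaton in [9]. Our singlet does not distinguish the two Higgs doublets, and the tunnelling is driven by the twin Higgs. Variational bounds on bounce actions go back to [10, 11].

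Our statements about the bounce action are inequalities for the one-loop potential defined in section 2. The hydrodynamics and the GW spectrum use standard approximations. We do not compute a baryon asymmetry.

Section 2 introduces the potential and section 3 the thermal history. Section 4 bounds the bounce action and its temperature derivative. Sections 5 and 6 treat sphalerons and GWs, and section 7 concludes. Supporting calculations are in the appendices.

## 2 Twin Higgs scalar potential

### 2.1 The tree-level potential

We add a real gauge singlet $\eta$ to the SM doublet $H_A$ and its twin $H_B$. With $|\mathcal H|^2=|H_A|^2+|H_B|^2$,

$$
V_{\rm tree}=\lambda_0\Big(|\mathcal H|^2+\frac{\eta^2-f^2}{2}\Big)^2-m^2|\mathcal H|^2-\xi|\mathcal H|^4+\kappa\big(|H_A|^4+|H_B|^4\big)+\sigma f^2|H_A|^2 .
\tag{2.1}
$$

The first term is $SO(9)$ invariant, and the next two preserve $SU(4)$. Only the soft term $\sigma$ breaks $\mathbb Z_2$. At $\eta=0$ this is the potential of [3] without hard breaking, with $\lambda=\lambda_0-\xi$.

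We take $\lambda_0\sim1$, much larger than the other couplings, and integrate out the radial mode. Write $a=h_A^2=2|H_A|^2$ and $b=h_B^2=2|H_B|^2$. The fields then lie on the sphere $a+b+\eta^2=f^2$.

### 2.2 Loop and thermal corrections

We include the top quark and the $SU(2)$ gauge bosons of both sectors, with $y_t^2=0.8$ and $g^2=0.42$. We work in Landau gauge with the ring resummation of [12]:

$$
V=-\frac{m^2}{2}(a+b)-\frac{\xi}{4}(a+b)^2+\frac{\sigma f^2}{2}a+U(a,T)+U(b,T),
\tag{2.2}
$$

$$
U(x,T)=\frac{x^2}{4}\Big(\kappa-B\ln\frac{x}{f^2}\Big)+F(x,T),\qquad B=\frac{3y_t^4-\frac{9}{16}g^4}{16\pi^2}=0.01153 .
$$

The first term of $U$ defines the renormalized $\kappa$. With $m_t^2=y_t^2x/2$, $m_W^2=g^2x/4$ and $\Pi=11g^2/6$, the thermal part is

$$
F=\frac{T^4}{2\pi^2}\Big[9J_B\Big(\frac{m_W^2}{T^2}\Big)-12J_F\Big(\frac{m_t^2}{T^2}\Big)\Big]-\frac{T}{4\pi}\Big[(m_W^2+\Pi T^2)^{3/2}-m_W^3\Big],
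$$

minus its value at $x=0$. Here $J_{B,F}$ are the standard thermal functions. We neglect hypercharge and scalar loops, and corrections of relative order $T^2/f^2$ and $\xi/\lambda_0$.

Let $\tau=T/f$ and $z=x/T^2$. Appendix B shows, without a high-temperature truncation, that

$$
\frac{U}{T^4}=\frac c2 z+\frac{\kappa_T}{4}z^2-N(z),\qquad N=Ez^{3/2}+L(z)+R(z),
\tag{2.3}
$$

$$
c=0.25675,\qquad E=0.005415,\qquad \kappa_T=\kappa+0.01473-2B\ln(10\tau).
$$

The functions $L$ and $R$ are convex. For all $z\ge0$ they obey

$$
\begin{aligned}
&0\le L\le L_0z^2, && 3L\le 2zL'\le4L_0z^2, && L_0=3.75\times10^{-4},\\
&0\le R\le k_Rz^3, && 4R\le 2zR'\le6k_Rz^3, && k_R=8.64\times10^{-5}.
\end{aligned}
\tag{2.4}
$$

For $z\le25$ they also obey

$$
L\ge2.56\times10^{-4}z^2,\qquad R\ge6.13\times10^{-5}z^3 .
\tag{2.5}
$$

The conditions $v=246$ GeV and $m_h=125$ GeV fix $\kappa$ and $\sigma$ (appendix A). The free parameters are $f$, $m^2$ and $\ell\equiv\xi-\kappa$. We use the two benchmarks of table 1.

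| Point | $f$ | $\ell$ | $m^2/f^2$ |
|---|---|---|---|
| P1 | $3v$ to $4v$ | 0.049 | 0.0012 |
| P2 | $4v$ | 0.026 | 0.0010 |

*Table 1. Benchmark points. Unless stated otherwise, numbers refer to P1.*

## 3 Phase dynamics

At $T\gtrsim f$ all symmetries are restored. Here we keep the scalar loops, and the thermal masses at the origin differ by

$$
m_{h_B}^2-m_\eta^2=\Big(\frac{y_t^2}{4}+\frac{3g^2}{16}+\frac\kappa2-\frac{5\xi}{6}\Big)T^2-m^2\approx0.21\,T^2-m^2 .
$$

The SM doublet is heavier still, because $\sigma>0$. The singlet therefore condenses first, and the Universe reaches the point $\eta\approx f$, $h_A=h_B=0$. Both sets of sphalerons remain active there.

We assume a tiny term linear in $\eta$, of size about $10^{-9}f^3\eta$. It removes the domain walls, which could otherwise seed the transition [13], and lets $\eta$ decay. It is negligible in what follows.

Parametrize the sphere by

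$$
\eta=f\cos\theta,\qquad h_B=f\sin\theta\cos\psi,\qquad h_A=f\sin\theta\sin\psi,\qquad 0\le\theta\le\frac\pi2 .
$$

Define $\phi=\sin\theta/\tau$, $\chi=\theta/\tau$, $z_A=a/T^2$ and $z_B=b/T^2$, so that $z_A+z_B=\phi^2$. Then $\mathcal V\equiv V/T^4$ is

$$
\mathcal V=\frac{M^2}{2}\phi^2-\frac{\Lambda}{4}\phi^4-D-N(z_A)-N(z_B),
\tag{3.1}
$$

where

$$
M^2=c-\frac{m^2}{T^2},\qquad \Lambda=\ell-0.01473+2B\ln(10\tau),\qquad D=\frac{z_A}{2}\Big(\kappa_Tz_B-\frac{\sigma}{\tau^2}\Big).
$$

The term $D$ describes excursions towards $h_A$. Appendix A shows that

$$
D\le d\,\phi^6,\qquad d=3.3\times10^{-5},\qquad k_R+d<k\equiv1.2\times10^{-4}.
\tag{3.2}
$$

The singlet vacuum is locally stable while $M^2>0$. For $\Lambda>0$, the potential is strictly concave in $a$ and in $b$ separately. Every other local minimum therefore lies on the circle $\eta=0$, where $V$ is the ordinary softly broken TH potential.

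The end $h_B=0$ of this circle lies above the singlet vacuum, by about $(\sigma/2-\ell/4)f^4$. The decay thus leads to the usual TH vacuum with $h_B\approx f$. In that vacuum $m_\eta\approx0.25f$ for P1, so the decay $h\to\eta\eta$ is closed.

## 4 Bounds on the tunnelling action

### 4.1 The variational problem

Measure lengths in units of $1/T$ and write $S\equiv S_3/T$. Let

$$
K=\frac12\int\big[(\nabla\chi)^2+\phi^2(\nabla\psi)^2\big],\qquad P=\int\mathcal V .
$$

We use the standard characterization of the least-action bounce [10],

$$
S=\min_{P<0}\ \frac23\,\frac{K^{3/2}}{(-3P)^{1/2}} .
\tag{4.1}
$$

After a rescaling of lengths the minimizer is the bounce, and it satisfies $K=3S/2$ and $P=-S/2$. By (4.1), lowering the potential or dropping $\phi^2(\nabla\psi)^2$ gives a lower bound on $S$. Any trial profile gives an upper bound.

We need three known results in three dimensions.

- **Quartic potential [14].** For $M^2\chi^2/2-\Lambda\chi^4/4$, the action is $18.897M/\Lambda$. The bounce is a rescaling of the positive solution of $\nabla^2Q=Q-Q^3$. It has $Q(0)=4.34$, $\int Q^2=18.897$, $\int Q^3=31.69$, $\int Q^4=4\int Q^2$ and $\int Q^6=659.87$.
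- **Cubic potential [15].** For $M^2\chi^2/2-\gamma\chi^3$, the action is $4.85M^3/\gamma^2$. This fixes the sharp constant [16] in $\int|\phi|^3\le0.175\,(\int\phi^2)^{3/4}(\int(\nabla\phi)^2)^{3/4}$.
- **Sobolev inequality [17].** $\int\chi^6\le\frac{16}{27\pi^4}\big(\int(\nabla\chi)^2\big)^3$.

The nucleation rate is $\Gamma\simeq T^4(S/2\pi)^{3/2}e^{-S}$, and $4\ln(T/H)<144$ in our setting. Hence $\Gamma<H^4$ whenever $S\ge150$. Nucleation is conventionally placed at $S=140$. For $\beta/H\le770$, the usual estimate $8\pi\Gamma/\beta^4$ of the nucleated volume fraction exceeds 10 by $S=120$. We therefore cover the whole range $120\le S\le140$.

For P1 we will show that

$$
\begin{aligned}
&S>150 &&\text{for all }\tau\ge0.105,\\
&S<120 &&\text{at }\tau=0.077,\\
&\beta/H\equiv T\,dS/dT<770 &&\text{whenever }0.077\le\tau\le0.105\text{ and }120\le S\le140 .
\end{aligned}
\tag{4.2}
$$

No assumption is made about the tunnelling path on the sphere.

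### 4.2 Absence of early tunnelling

Since $N$ is convex and $N(0)=0$, we have $N(z_A)+N(z_B)\le N(\phi^2)$. Using (2.4), (3.2) and $\phi^3\le2\phi^2+\phi^4/8$, we find

$$
\mathcal V\ge\frac{M_1^2}{2}\,\frac{u}{\tau^2}-\frac{\Lambda_+}{4}\,\frac{u^2+pu^3}{\tau^4},
\tag{4.3}
$$

where

$$
u=\sin^2\theta,\qquad M_1^2=M^2-4E,\qquad \Lambda_+=\Lambda+0.00421,\qquad p=\frac{4k}{\Lambda_+\tau^2}.
$$

We treat three temperature ranges, using the inequalities of appendix C. Below, $(x)_+=\max(x,0)$.

**Range $0.105\le\tau\le0.175$.** By (C.1), $\mathcal V\ge M_1^2\chi^2/2-\Lambda_1\chi^4/4$, with

$$
\Lambda_1=\Lambda_++\frac{15}{28\Lambda_+}\Big(\frac{4k}{\tau^2}-\frac23\Lambda_+\Big)_+^2+\frac23M_1^2\tau^2 .
\tag{4.4}
$$

Thus $S\ge18.897M_1/\Lambda_1$.

As functions of $\ln\tau$, $M_1$ is concave and $\Lambda_+$ is linear. Also $\Lambda_1$ is convex, because its middle term is the square of a non-negative convex function divided by a positive linear one. Hence $18.897M_1-150\Lambda_1$ is concave, and it suffices to check the endpoints:

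- At $\tau=0.105$: $M_1=0.3553$ and $\Lambda_1=0.04451$, so $S>150.8$.
- At $\tau=0.175$: $M_1=0.4426$ and $\Lambda_1=0.05539$, so $S>150.9$.

**Range $0.175\le\tau\le0.45$.** Here $p<1/3$. By (C.2), $\mathcal V\ge M_1^2\chi^2/2-\gamma\chi^3$, with

$$
\gamma=\frac{5\Lambda_+}{32\tau}+0.19M_1^2\tau .
$$

This is convex in $\ln\tau$, since $\Lambda_+>0.05$. Its endpoint values are 0.0524 and 0.0450. As $M_1\ge0.4426$, we get $S\ge4.85M_1^3/\gamma^2>153$.

**Range $\tau\ge0.45$.** Since $u\le1$,

$$
\mathcal V\ge\phi^2\Big(\frac{M_1^2}{2}-\frac{\Lambda_+}{4\tau^2}-\frac{k}{\tau^4}\Big).
$$

The bracket equals 0.021 at $\tau=0.45$ and increases with $\tau$. The singlet vacuum is then the global minimum. This proves the first line of (4.2).

**The point P2.** Its potential lies above that of P1, so $S>150$ for $\tau\ge0.105$. At lower temperatures we use (C.3), which replaces the middle term of (4.4) by $1.44k/\tau^2$. The endpoint values are $S>154$ at $\tau=0.083$ and $S>210$ at $\tau=0.105$, and concavity covers the interval.

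At $\tau=0.0624$ we have $M^2=0$ and $\Lambda>0$, so the barrier has disappeared. The P2 transition therefore occurs at $0.062<\tau<0.083$.

### 4.3 Completion of the transition

Let $0.077\le\tau\le0.082$, $\psi=0$ and $\chi\le5$. Then $\theta^2\le0.1681$, and $\chi^n\ge\phi^n\ge\chi^n(1-n\theta^2/6)$.

Replacing $\phi$ by $\chi$ in the negative cubic and quartic terms of (3.1) changes them by at most

$$
\tfrac12E\tau^2\chi^5\le9.2\times10^{-5}\chi^4,\qquad \tfrac16\Lambda\tau^2\chi^6\le3.33\times10^{-5}\chi^6 .
$$

By (2.5), these changes are outweighed by $L\ge2.27\times10^{-4}\chi^4$ and $R\ge5.09\times10^{-5}\chi^6$. Therefore

$$
\mathcal V\le\frac{M^2}{2}\chi^2-E\chi^3-\frac{\Lambda+0.0005}{4}\chi^4-1.7\times10^{-5}\chi^6 .
$$

Take the trial profile $\chi=AQ$ with $A=1.15$, whose maximum is below 5. It has $K=\frac32A^2\int Q^2$ and $P\le-\frac12wA^2\int Q^2$, where

$$
w=2.645\Lambda+0.02428-M^2 .
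$$

For $w>0$, equation (4.1) gives

$$
S\le\frac{A^2\int Q^2}{\sqrt w}<\frac{25}{\sqrt w}.
\tag{4.5}
$$

At $\tau=0.077$ we have $\Lambda=0.02824$, $M^2=0.05436$ and $w=0.0446$. Hence $S<119$, which is the second line of (4.2).

Equation (4.5) also gives $M^2\ge0.09897-625/S^2$ in this temperature range; for $w\le0$ this holds trivially. The right side is concave in $S$, so

$$
M^2\ge0.0555+5.7\times10^{-4}(S-120)\qquad\text{for }120\le S\le140 .
\tag{4.6}
$$

### 4.4 Duration of the transition

Let $\omega=1-\theta\cot\theta$, which lies in $[0,1]$. Define

$$
X=4\mathcal V-\phi\,\partial_\phi\mathcal V,\qquad C=-\omega\,\phi\,\partial_\phi\mathcal V,
$$

with derivatives taken at fixed $\psi$. The bounce is stationary under a rescaling of $\theta$, which gives

$$
-\int(1-\omega)\,\phi\,\partial_\phi\mathcal V=\int\big[(\nabla\chi)^2+(1-\omega)\phi^2(\nabla\psi)^2\big]\le3S .
$$

Together with $P=-S/2$, this yields

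$$
\int X\le S+\int C .
\tag{4.7}
$$

By stationarity, only the explicit temperature dependence of $V$ contributes to $dS_3/dT$. Thus $\beta/H=\int(X+\tau\partial_\tau\mathcal V)-S$, with $\partial_\tau$ taken at fixed $z_A$ and $z_B$. Using (4.7) and $z_A^2+z_B^2\ge\phi^4/2$, we obtain

$$
\frac\beta H\le\int\Big[\frac{m^2}{T^2}\phi^2-\frac B4\phi^4+C-\frac{\sigma z_A}{\tau^2}\Big].
\tag{4.8}
$$

It remains to bound $C$ and $\int\phi^2$. From (3.1), with sums over $z=z_A,z_B$,

$$
X=M^2\phi^2+\frac{\sigma z_A}{\tau^2}+\sum(2zN'-4N),
$$

$$
C-\frac{\sigma z_A}{\tau^2}\le\omega\Big[\Lambda\phi^4-M^2\phi^2+4D+\sum2zN'\Big].
$$

The second relation uses $\omega\le1$.

Since $M^2\ge0.0555$, we have $3E\phi^3-M^2\phi^2\le9E^2\phi^4/4M^2\le0.0012\,\phi^4$. Define

$$
G=\omega\big(\Lambda'\phi^4+4k\phi^6\big),\qquad\Lambda'=\Lambda+0.0024 .
$$

Equations (2.4) and (3.2) then give

$$
M^2\phi^2+C-X\le E\phi^3+L_0\phi^4+G,\qquad C-\frac{\sigma z_A}{\tau^2}\le\frac32G .
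\tag{4.9}
$$

For the first inequality, note that $4N-(1-\omega)2zN'\le(1+3\omega)(Ez^{3/2}+L)+4\omega R$.

In our range $\Lambda'\tau^2>4k/3$. Equation (C.4) therefore implies $G\le(\Lambda'\tau^2/3+4\times10^{-5})\chi^6$. The Sobolev inequality, with $\int(\nabla\chi)^2\le3S$, gives

$$
\int G\le qS,\qquad q=\frac{16S^2}{\pi^4}\Big(\frac{\Lambda'\tau^2}{3}+4\times10^{-5}\Big).
$$

Next set $n=M^2\int\phi^2/S$. The cubic inequality of section 4.1 gives

$$
E\int\phi^3\le\epsilon S\,n^{3/4}\le\epsilon S\,(0.68\,n+0.34),\qquad\epsilon=0.00216\,\frac{\sqrt S}{M^{3/2}} .
$$

Integrating the first inequality in (4.9) and using (4.7), we find

$$
(1-0.68\epsilon)\,nS\le(1+0.34\epsilon+q)S+L_0\int\phi^4 .
$$

We insert this into (4.8) and write $r=m^2/(M^2T^2)=c/M^2-1$. The $\int\phi^4$ terms have a negative sum, because $rL_0/(1-0.68\epsilon)<0.0016<B/4$. The result is

$$
\frac\beta H\le rS\,\frac{1+0.34\epsilon+q}{1-0.68\epsilon}+\frac32\,qS .
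\tag{4.10}
$$

Table 2 evaluates this bound and proves the last line of (4.2). Its first two rows use (4.6), for which the bounds on $rS$ and $\epsilon$ decrease with $S$. The other rows use the value of $M^2$ at the lowest temperature in the row. In all rows, $q$ is evaluated at the largest $\tau$ and $S$.

| $\tau$ | $S$ | $M^2\ge$ | $rS\le$ | $\epsilon\le$ | $q\le$ | $\beta/H\le$ |
|---|---|---|---|---|---|---|
| 0.077–0.082 | 120–130 | 0.0555 | 436 | 0.207 | 0.311 | 762 |
| 0.077–0.082 | 130–140 | 0.0612 | 416 | 0.201 | 0.361 | 765 |
| 0.082–0.090 | 120–140 | 0.0782 | 320 | 0.173 | 0.427 | 629 |
| 0.090–0.105 | 120–140 | 0.1086 | 192 | 0.136 | 0.576 | 465 |

*Table 2. Evaluation of (4.10) for P1.*

The inequalities (4.2) are strict, so they persist in a neighbourhood of P1.

## 5 Sphaleron decoupling

Outside the bubbles $h_A=h_B=0$. Inside, $h_B\approx f\gg T$, so the twin sphalerons are frozen. For the SM we apply the criterion $h_A/T>1$ used in [3].

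Let $V_0(a)$ be the zero-temperature potential on the circle $\eta=0$. Appendix A shows that $V_0''(a)\ge0.0688$ for $a\le v^2$.

The one-loop part of $F'(x)$ lies between zero and its massless value, $(y_t^2/8+3g^2/32)T^2=0.1394\,T^2$. The ring part of $F'$ increases with $x$. For $a\le v^2$ on the circle, it follows that

$$
\frac{dV}{da}\le-0.0688\,(v^2-a)+0.1394\,T^2 .
$$

Every minimum on the circle therefore has $h_A^2\ge v^2-2.03\,T^2$, and so

$$
h_A/T>1\qquad\text{for all }T<141\ {\rm GeV}.
\tag{5.1}
$$

We must compare this with the temperature after the transition. The vacuum energy released, $\Delta V$, obeys (appendix A)

$$
0.01285\le\Delta V/f^4\le0.01332\quad\text{(P1)},\qquad 0.0070\le\Delta V/f^4\le0.00715\quad\text{(P2)} .
\tag{5.2}
$$

Before the transition there are at most 213.5 light degrees of freedom, so $\rho_r\le70.3\,T^4$. Afterwards there are at least 185: about 100 in the SM and 86 in the twin sector. Energy conservation gives $60.8\,T_{\rm RH}^4\le\rho_r+\Delta V$ for the reheating temperature.

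The driving pressure far exceeds the leading-order friction, which is at most $0.14\,T^2f^2$ [18]. The walls are thus ultrarelativistic. In the bag model, the enthalpy just behind such a wall is $1+3\alpha$ times that in front [19]. The temperature $T_-$ of this transient hot shell obeys $60.8\,T_-^4\le\rho_r+3\Delta V$. Table 3 lists both bounds.

| Point | $T_{\rm RH}$ | $T_-$ |
|---|---|---|
| P1 | $<0.138f$ | $<0.169f$ |
| P2 | $<113$ GeV | $<140$ GeV |

*Table 3. Temperatures after the transition.*

For P1, the criterion (5.1) holds after reheating for all $3v\le f\le4v$. It also holds in the hot shell for $f\le3.3v$, at the lower edge of the range $f\gtrsim3v$ adopted in [3, 4]. For P2 it holds in both places at $f=4v$.

The SM lattice freeze-out temperature, 132 GeV [20], gives a stricter test. Our bounds for P1 pass it after reheating for $f\le3.8v$, and in the shell for $f\le3.1v$. For P2 they pass it after reheating only.

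## 6 Stochastic gravitational wave background

We define $\alpha$ through the trace anomaly, as in [3]. Its thermal part is $xF'/2\le1.1\,T^4$ per sector, which lowers $\alpha$ by less than 0.04. For P1, equation (5.2) gives

$$
\alpha\ge\frac{0.01285}{70.3\,\tau^4}-0.04 .
$$

We use the same sound-wave template as [3, 21], with $v_w=1$ and $g_*=213.5$. At frequency $\nu$,

$$
h^2\Omega(\nu)=2.65\times10^{-6}\,\frac H\beta\,\mathcal K^2\Big(\frac{100}{g_*}\Big)^{1/3}x^3\Big(\frac{7}{4+3x^2}\Big)^{7/2},\qquad x=\frac{\nu}{\nu_p},
$$

$$
\nu_p=1.9\times10^{-5}\,{\rm Hz}\ \frac\beta H\,\frac{T_{\rm RH}}{100\ {\rm GeV}}\Big(\frac{g_*}{100}\Big)^{1/6},\qquad
\mathcal K=\frac{\alpha^2}{(1+\alpha)(0.73+0.083\sqrt\alpha+\alpha)} .
$$

The finite lifetime of the sound waves [22] multiplies the spectrum by

$$
\Upsilon=\frac{(8\pi)^{1/3}}{(\beta/H)\sqrt{3\mathcal K/4}} .
$$

This factor was not applied in [3]. We include it when assessing detectability.

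For LISA we take an observation time $\mathcal T=9.46\times10^7$ s and the sensitivity of [23]:

$$
h^2\Omega_s=1.253\times10^{36}\,{\rm Hz}^{-2}\,\nu^3S_h(\nu),
$$

$$
S_h=\frac{10}{3}\Big[\frac{5.76\times10^{-48}\,{\rm Hz}^3}{(2\pi\nu)^4}\Big(1+\frac{(0.4\,{\rm mHz})^2}{\nu^2}\Big)+\frac{3.6\times10^{-41}}{\rm Hz}\Big]\Big(1+\frac{\nu^2}{(25\,{\rm mHz})^2}\Big).
$$

Then $S_h\le1.73\times10^{-40}\,{\rm Hz}^{-1}$ on 4–5 mHz, and $S_h\le1.46\times10^{-40}\,{\rm Hz}^{-1}$ on 5–10 mHz. Since $\Omega/\nu^3$ decreases with $\nu$, evaluating it at 5 and 10 mHz bounds $\Omega/\Omega_s$ across the band.

Table 4 takes the least favourable parameters in each temperature range. A larger $\alpha$ or a smaller $\beta/H$ raises the peak. A smaller $\beta/H$ or $f$ also moves it towards the best sensitivity of LISA.

| $\tau$ | $\alpha$ | $\beta/H$ | $T_{\rm RH}$ [GeV] | $\nu_p$ [mHz] | $h^2\Omega(\nu_p)$ | $\Upsilon$ | $\Upsilon\Omega/\Omega_s$ on 4–10 mHz |
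|---|---|---|---|---|---|---|---|
| 0.077–0.082 | 4.0 | 770 | 127 | 21.1 | $1.1\times10^{-9}$ | 0.0054 | $>0.014$ |
| 0.082–0.090 | 2.7 | 630 | 130 | 17.7 | $1.0\times10^{-9}$ | 0.0072 | $>0.023$ |
| 0.090–0.105 | 1.4 | 470 | 136 | 13.8 | $5.9\times10^{-10}$ | 0.012 | $>0.031$ |

*Table 4. The least favourable GW signal allowed by our bounds, for P1 with $f=4v$.*

In every case the signal-to-noise ratio satisfies

$$
{\rm SNR}=\Big[\mathcal T\int d\nu\,\Big(\frac{\Upsilon\Omega}{\Omega_s}\Big)^2\Big]^{1/2}>0.014\,\sqrt{\mathcal T\times6\ {\rm mHz}}>10 .
\tag{6.1}
$$

This is the usual LISA detection threshold [23]. Without $\Upsilon$, that is with the prescription of [3], the SNR exceeds $10^3$.

For comparison, the strongest benchmark of [3] has $v_w=0.49$ and an efficiency factor of about 0.2 [19]. The same template gives it a peak of about $4\times10^{-14}$. This is four orders of magnitude below the smallest peak in table 4.

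## 7 Conclusions and Outlook

A TH model with only soft $\mathbb Z_2$ breaking and one $SU(4)$-symmetric singlet can break both electroweak symmetries in a single supercooled transition. For P1 we have shown that $\alpha>1.4$ and $\beta/H<770$, compared with $\alpha=0.062$ and $\beta/H=3200$ for the best benchmark of [3]. The SM sphaleron criterion holds after reheating, and the GW signal is within reach of LISA.

The result has four limitations.

**Tuning.** Top loops act on the doublets but not on $\eta$, so they renormalize $m^2$. The value $m^2\approx10^{-3}f^2$ therefore requires a per-mille cancellation. This is separate from the tuning of $v/f$, which the singlet does not worsen at leading order because its couplings respect $SU(4)$.

**Higher orders.** Our bounds apply to the potential (2.2). Scalar loops would lower $c$ by about a quarter at high temperature, and by less at the transition. Two-loop terms are also omitted. We expect these effects to shift the required $m^2$ and $\ell$ without removing the transition, but we have not proved this.

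**The GW spectrum.** The sound-wave template is an extrapolation at $\alpha>1$, and (6.1) ignores astrophysical foregrounds. We also assume no later entropy injection. Twin dark radiation can instead be reduced by modest changes to the light twin Yukawa couplings [24], which do not affect (2.2).

**Baryogenesis.** Sphaleron decoupling is only a necessary condition. The walls are too fast for conventional diffusion. Mechanisms based on relativistic walls [25] are the natural next step, and here they could act in both sectors at once.

## Appendix A. Zero-temperature relations

On the circle $\eta=0$,

$$
V_0''(a)=\kappa-\frac{3B}{2}-\frac B2\ln\frac{a(f^2-a)}{f^4},
$$

which decreases for $a<f^2/2$. With $\delta=v^2/f^2$, the conditions on the Higgs mass and VEV are

$$
V_0''(v^2)=\frac{m_h^2}{4v^2(1-\delta)},\qquad
\sigma=(1-2\delta)\Big(\kappa-\frac B2\Big)-B\big[(1-\delta)\ln(1-\delta)-\delta\ln\delta\big].
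$$

They give $(\kappa,\sigma)=(0.0766,\,0.0535)$ at $f=3v$ and $(0.0698,\,0.0547)$ at $f=4v$. Throughout this range,

$$
\sigma>0.053,\qquad \kappa-\sigma<0.02315,\qquad 0.0688<V_0''(v^2)<0.0727 .
$$

**Vacuum energy.** The point $h_B=f$ lies below the singlet vacuum by $\ell f^4/4+m^2f^2/2$. The electroweak vacuum is lower by a further

$$
\int_0^{v^2}aV_0''\,da\le\frac{v^4}{2}\Big[V_0''(v^2)+\frac B4\Big].
$$

This gives (5.2).

**The bound on $D$.** Maximizing over $z_A$ at fixed $\phi$ gives

$$
D\le\frac{(\kappa_Tu-\sigma)_+^2}{8\kappa_T\tau^4}.
$$

If $x\equiv\kappa_T-\sigma\le0$, then $D\le0$. Otherwise we use $\kappa_T\le3\sigma$, which holds for $\tau\ge0.06$. The tangent to $u^{3/2}$ at $u=1$ then shows that $\kappa_Tu-\sigma\le xu^{3/2}$.

Since $x\le0.0379-2B\ln(10\tau)$, we obtain

$$
\frac{D}{\phi^6}\le\frac{\tau^2x^2}{8(\sigma+x)}\le\frac{0.01\,x^2\,e^{(0.0379-x)/B}}{8(0.053+x)} .
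$$

The last expression peaks at $x\approx0.020$, with value $3.24\times10^{-5}$. This proves (3.2).

## Appendix B. Finite-temperature terms

Set $T=1$. Up to renormalization, a real degree of freedom with squared mass $\mu$ contributes $\mp\frac1{12\pi}\sum_n(\omega_n^2+\mu)^{3/2}$. The upper sign is for bosons, and $\omega_n$ are the Matsubara frequencies.

**Non-zero modes.** The terms of first and second order in $\mu$ are the standard ones. They give the thermal mass $y_t^2/4+3g^2/16$. They also replace $\ln\mu$ in the vacuum potential by $\ln a_{F,B}$, where $a_B=16a_F=16\pi^2e^{3/2-2\gamma_E}$. Thus

$$
\kappa_T=\kappa-\frac{3y_t^4}{16\pi^2}\ln\frac{2a_F\tau^2}{y_t^2}+\frac{9g^4}{256\pi^2}\ln\frac{4a_B\tau^2}{g^2}.
$$

The remainder is $-R(z)$, where $R(0)=R'(0)=R''(0)=0$ and

$$
R'''=\sum_{j\ge1}\Bigg[\frac{3}{4\pi}\,\frac{0.4^3}{\big((2j-1)^2\pi^2+0.4z\big)^{3/2}}-\frac{9}{16\pi}\,\frac{0.105^3}{\big(4j^2\pi^2+0.105z\big)^{3/2}}\Bigg].
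$$

Each bracket is positive. The fermionic sum is largest at $z=0$, so

$$
0\le R'''\le6\times\frac{7\zeta(3)\,0.4^3}{64\pi^4}<6k_R .
$$

Integrating gives convexity and the upper bounds in (2.4). The identity $(zR'-2R)''=zR'''\ge0$ gives $2zR'\ge4R$.

For the lower bound, each fermionic term is at least $(1+0.4z/\pi^2)^{-3/2}$ times its value at zero. Applying Jensen's inequality to $R=\frac12\int_0^z(z-t)^2R'''(t)\,dt$ yields

$$
R\ge z^3\big[8.638\times10^{-5}\,(1+0.1z/\pi^2)^{-3/2}-1.7\times10^{-7}\big].
$$

**Zero modes.** The six transverse modes give $-Ez^{3/2}$, with $E=g^3/16\pi$. The three longitudinal modes shift the thermal mass by $-3g^2\sqrt\Pi/16\pi$, which gives the value of $c$ in (2.3). Their remainder is $-L$, where

$$
L=\frac1{4\pi}\Big[(\Pi+\mu)^{3/2}-\Pi^{3/2}-\frac32\sqrt\Pi\,\mu\Big],\qquad\mu=0.105z .
$$

Here $L''$ is positive and decreasing, with $L''(0)/2=3.749\times10^{-4}$. This gives the upper bounds in (2.4). The inequality $2zL'\ge3L$ is equivalent to $\sqrt{\Pi+\mu}\le\sqrt\Pi+\mu/(2\sqrt\Pi)$.

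Finally, Jensen's inequality gives $L\ge3.749\times10^{-4}z^2\,(1+\mu/3\Pi)^{-1/2}$. Together with the lower bound on $R$, this proves (2.5).

## Appendix C. Inequalities on the sphere

Throughout, $0\le\theta\le\pi/2$, $u=\sin^2\theta$ and $\omega=1-\theta\cot\theta$.

The series $\theta^2=u+u^2/3+8u^3/45+\dots$ has positive coefficients, so $\theta^4\ge u^2(1+2u/3+7u^2/15)$. Maximizing $(p-\frac23)u-\frac7{15}u^2$ then gives the second of

$$
u\ge\theta^2-\frac{\theta^4}{3},\qquad u^2+pu^3\le\Big[1+\frac{15}{28}\Big(p-\frac23\Big)_+^2\Big]\theta^4 .
\tag{C.1}
$$

The first is the Taylor bound. We also use

$$
u\ge\theta^2(1-0.38\,\theta),\qquad u^2+\frac{u^3}{3}\le\frac58\,\theta^3,
\tag{C.2}
$$

$$
u^2\le\theta^4,\qquad u^3\le0.36\,\theta^4,
\tag{C.3}
$$

$$
\omega u^2\le\frac{\theta^6}{3},\qquad\omega(u^2+3u^3)\le0.58\,\theta^6 .
\tag{C.4}
$$

These follow from the maxima of the following functions of one variable.

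| Function | Maximum | Attained at |
|---|---|---|
| $(1-u/\theta^2)/\theta$ | 0.379 | $\theta=\pi/2$ |
| $(u^2+u^3/3)/\theta^3$ | 0.623 | $\theta\approx0.94$ |
| $u^3/\theta^4$ | 0.356 | $\theta\approx0.97$ |
| $\omega u^2/\theta^6$ | $1/3$ | $\theta\to0$ |
| $\omega(u^2+3u^3)/\theta^6$ | 0.576 | $\theta\approx0.86$ |
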